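\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wel}{welfare}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Signaling Beyond Meshing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who knows the state of a Bayesian game can steer its equilibrium by choosing what to announce. Cheng, Cheung, Dughmi and Teng gave quasi-polynomial-time approximation algorithms for this \emph{signaling problem} in normal form games with a constant number of players, and in single item auctions with a bounded number of signals. Both rest on a ``meshing scheme'', which lists candidate equilibria in advance.

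We give faster algorithms with the same approximation guarantees. Our main result covers normal form games with any number $n$ of players. With a fixed number of actions and up to $n\,\mathrm{polylog}(n)$ states, it reaches accuracy $\eps$ in time $(\log(n/\eps))^{O(n)}$. Meshing takes time $((\log n)/\eps)^{\Theta(n)}$, and we prove unconditionally that no game-independent mesh does better. The result is new even with one state: it finds a $1/\poly(n)$-Nash equilibrium of such a game of size $N$ in time $N^{O(\log\log\log N)}$, where the best previous bound was $N^{O(\log\log N)}$. For auctions, our algorithm runs in polynomial time when either the number of bidders or the number of signals is constant.

The main result uses a mesh whose resolution does not depend on $\eps$. Its points serve as centers of Taylor expansions, which replace the payoffs by polynomials of logarithmic degree. A random perturbation makes these local approximations usable by real algebraic algorithms, and column generation assembles the resulting equilibria into a signaling scheme.
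\end{abstract}

\section{Introduction}

When payoffs depend on an unknown state of nature, what the players are told affects how they play. A principal who observes the state can therefore influence the outcome through a public announcement. Her policy, called a \emph{signaling scheme}, splits the common prior into posterior beliefs, and each posterior defines a subgame. The \emph{signaling problem} asks for the scheme whose subgame equilibria are best for her on average.

We study the two models of Cheng, Cheung, Dughmi and Teng~\cite{CCDT14}. The first is an explicit normal form game with $n$ players, $m$ actions per player, $M$ states and an arbitrary bounded objective. The second is a second-price auction in which the principal maximizes welfare using at most $k$ signals.

\subsection{Context and Results}

The main theorem of \cite{CCDT14} is a bi-criteria approximation for $n=O(1)$. In time $\poly(M,m^{\log m/\eps^2})$ it finds a scheme that loses $\eps$ in the objective and $\eps$ in the incentive constraints. Its mesh comes from the small-support equilibria of Lipton, Markakis and Mehta~\cite{LMM03}. Substituting the sharper sampling bound of Babichenko, Barman and Peretz~\cite{BBP17} extends it to every $n$. For fixed $m$ the resulting runtime is $((\log n)/\eps)^{O(n)}$. A second approach, used by Lipton and Markakis~\cite{LM04} for a single state, treats the equilibrium conditions as a polynomial system of degree $n$. For fixed $m$ it takes time $n^{O(n)}$. To our knowledge the smaller of these two bounds is the best known, even for finding an arbitrary $\eps$-Nash equilibrium when $M=1$.

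Our main result, Theorem~\ref{thm:main}, obtains the guarantee of \cite{CCDT14} for all $n$, $m$ and $M$ in time
\[
\binom{M}{\ell}\cdot\Big(\log\frac{nm}{\eps}\Big)^{O(nm)},\qquad \ell=\min\Big\{M,\ nm+1,\ O\Big(\frac{\log nm}{\eps^2}\Big)\Big\},
\]
up to a factor polynomial in the input length. The table compares the bounds for fixed $m$ and $M\le n\,\mathrm{polylog}(n)$. Here $N=nm^n$ is the number of payoffs in one state.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Method & General $\eps$ & $\eps=1/\poly(n)$\\
\hline
Meshing \cite{CCDT14,BBP17} & $N^{O(\log\log n+\log(1/\eps))}$ & $N^{O(\log\log N)}$\\
Polynomial systems, $M=1$ \cite{LM04} & $N^{O(\log n)}$ & $N^{O(\log\log N)}$\\
Theorem~\ref{thm:main} & $N^{O(\log\log(n/\eps))}$ & $N^{O(\log\log\log N)}$\\
\hline
\end{tabular}
\end{center}

The dependence of the exponent on $\eps$ thus improves exponentially. In time $N^{O(\log\log\log N)}$, meshing reaches accuracy $1/\mathrm{polylog}(n)$, and we reach $2^{-\mathrm{polylog}(n)}$. The same time also suffices with many more states, for example $M=2^{\sqrt n}$ at $\eps=n^{-1/5}$.

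A better mesh cannot close this gap. Theorem~\ref{thm:lower} shows that for fixed $m$, every game-independent list of candidate equilibria must have size $((\log n)/\eps)^{\Omega(n)}$. In particular no such list has size polynomial in $N$, even for constant $\eps$.

Our new algorithm is randomized, and its runtime is not polynomial in $M$ in all regimes. It gives no speedup when $n$ and $\eps$ are both constant. Theorem~\ref{thm:main} therefore takes the better of the new bound and the meshing bound.

For auctions with $n$ bidders, $M$ item configurations, $k<M$ signals and $r$ possible valuation matrices, \cite{CCDT14} obtain welfare $(1-1/e)(\OPT-\eps)$ in time $M^{O(\log(nr)/\eps^2)}$. Theorem~\ref{thm:auction} obtains the same welfare deterministically in time $k^{O(\log n/\eps^2)}$ times a polynomial. This removes $M$ and $r$ from the super-polynomial factor.

\subsection{Our Techniques}

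The algorithm for normal form games has three steps.

\begin{enumerate}
\item \emph{Lower the degree.} Let $x$ be a mixed profile, and let $z$ be the empirical profile of nine samples per player. The payoffs at $z$ may be far from those at $x$. However, their degree-$D$ Taylor polynomials at $z$ have expected error $O(2^{-D})$, uniformly on a small box around $x$. There are at most $m^{9n}$ possible centers $z$.
\item \emph{Isolate a solution.} We do not know where the box is, and outside it the Taylor polynomials may be meaningless. We add a random linear term to a function that measures constraint violation, which confines all its near-minimizers to one box. The low-degree version then has a \emph{local} minimum in that box. Real algebraic algorithms find a point in every component of its critical set, and we test each point against the true game.
\item \emph{Assemble a scheme.} The first two steps give an approximate separation oracle for the dual of the signaling problem. The ellipsoid method then selects polynomially many equilibria that suffice for the given game and prior.
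\end{enumerate}

The first step combines the Efron--Stein decomposition~\cite{ES81} with Cauchy's estimate; truncating a Taylor series by means of a bound on a complex disc is familiar from Barvinok's method~\cite{Bar16}. The perturbation is a continuous form of the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV87}. The dual approach to signaling was developed by Bhaskar et al.~\cite{BCKS16}, and splitting a posterior into sparse ones by sampling comes from Cheng et al.~\cite{CCD15}. Our contribution is the local degree reduction and its combination with isolation.

For auctions we keep the greedy algorithm of \cite{DIR14,CCDT14}, but build new candidates in each round. We sample valuation matrices, where \cite{CCDT14} sample items, and we guess the winners on the sample. This is exhaustive sampling in the style of \cite{AKK99,AIM14}.

\subsection{Additional Discussion of Related Work}

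The view of signaling as decomposing a prior is central to Kamenica and Gentzkow~\cite{KG11}. Cheng et al.~\cite{CCD15} rederive the quasi-polynomial scheme for a constant number of players from a general framework, and Bernasconi et al.~\cite{BCCF26} construct meshes for families of polynomials of fixed degree.

For games with many players and few actions, Daskalakis and Papadimitriou~\cite{DP08} gave an $N^{O(\log(n/\eps))}$ algorithm for $\eps$-Nash equilibrium, which \cite{BBP17} improved. Arieli and Babichenko~\cite{AB17} obtain polynomial time for a weaker notion, in which a small fraction of the players may be far from a best response. Lower bounds for game-independent search in two-player games appear in \cite{DP09}.

Signaling in two-player zero-sum games is hard under the planted clique conjecture \cite{Dug14,BCKS16} and under the Exponential Time Hypothesis (ETH) \cite{Rub17}. Golowich~\cite{Gol26} shows that the exponent $\log m/\eps^2$ is nearly optimal for two-player equilibria, under conjectures about PPAD. Recent preprints claim to refute ETH; see the discussion in \cite{Gas26}. None of our results depends on a complexity assumption or on those claims.

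\section{Preliminaries}

\subsection{Games}

A Bayesian normal form game has players $[n]$, actions $[m]$, states $[M]$, a prior $\lambda\in\Delta_M$, and payoff tensors $\A_i^\theta:[m]^n\to[-1,1]$. We assume $n,m\ge2$ and discard states of probability zero. The principal's objective is a tensor $\F:[M]\times[m]^n\to[-1,1]$. All data are explicit rationals, and $L$ denotes the bit length of the input, including the accuracy parameters. Auctions are defined in Section~\ref{sec:auction}.

We identify a tensor $T$ on $[m]^n$ with the multilinear form $T(x)=\sum_sT(s)\prod_ix_i(s_i)$, defined for all $x_1,\dots,x_n\in\mathbb{C}^m$. An action in an argument stands for its unit vector. For $\mu\in\Delta_M$ we write $\A_i^\mu=\sum_\theta\mu_\theta\A_i^\theta$ and $\F(\mu,x)=\sum_\theta\mu_\theta\F(\theta,x)$. A profile $x\in\Delta_m^n$ is \emph{$q$-uniform} if all its entries are multiples of $1/q$.

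\subsection{Signaling Schemes, Equilibria and Objectives}

A profile $x$ is a \emph{$\delta$-Nash equilibrium} (NE) of $\A^\mu$ if $\A_i^\mu(a,x_{-i})\le\A_i^\mu(x)+\delta$ for all $i$ and $a$. It is a \emph{$\delta$-well-supported} Nash equilibrium (WSNE) if $\A_i^\mu(a,x_{-i})\le\A_i^\mu(a',x_{-i})+\delta$ for all $i$, all $a$, and all $a'$ in the support of $x_i$. Fix either notion. We call $(\mu,x)$ a \emph{$\delta$-pair} if $x$ is a $\delta$-equilibrium of $\A^\mu$.

A symmetric signaling scheme is a convex decomposition $\lambda=\sum_\sigma\alpha_\sigma\mu_\sigma$. In state $\theta$ it announces $\sigma$ with probability $\alpha_\sigma\mu_\sigma(\theta)/\lambda_\theta$. A \emph{Bayesian $\delta$-equilibrium} chooses profiles $x^\sigma$ so that each $(\mu_\sigma,x^\sigma)$ is a $\delta$-pair. Its objective value is $\sum_\sigma\alpha_\sigma\F(\mu_\sigma,x^\sigma)$, and $\OPT^\delta\in[-1,1]$ is the largest such value. By compactness and Carath\'eodory's theorem, it is attained with finitely many signals.

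The \emph{payoff vector} $Y(\mu,x)\in[-1,1]^R$, where $R=nm+n+1$, has entries
\[
Y_0=\F(\mu,x),\qquad Y_i=\A_i^\mu(x),\qquad Y_{ia}=\A_i^\mu(a,x_{-i}).
\]
Each entry has the form $\sum_\theta\mu_\theta T^\theta(x)$ for tensors $T^\theta:[m]^n\to[-1,1]$. Hence
\begin{equation}\label{eq:lip}
\|Y(\mu,x)-Y(\mu',x')\|_\infty\le\|\mu-\mu'\|_1+\|x-x'\|_1 .
\end{equation}
If a change to a $\delta$-pair moves each entry of $Y$ by at most $\beta$ and enlarges no player's support, the result is a $(\delta+2\beta)$-pair.

\subsection{Meshing Schemes}\label{sec:mesh}

We recall the known bound for general $n$. Let $(\mu,x)$ be a $\delta$-pair, and let $z_i$ be the empirical distribution of $q$ independent samples $s_i^1,\dots,s_i^q$ from $x_i$. For a tensor $T$ with entries in $[-1,1]$, the value $T(z)$ is the average over shifts $c\in\mathbb{Z}_q^n$ of $\frac1q\sum_jT(s_1^{j+c_1},\dots,s_n^{j+c_n})$. Each of these is a mean of $q$ independent variables with expectation $T(x)$. By convexity of the exponential, Hoeffding's bound~\cite{Hoe63} applies to the average, so $\Pr[|T(z)-T(x)|>\eps/2]\le2e^{-q\eps^2/8}$.

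For $q>8\ln(2R)/\eps^2$, some $q$-uniform $z$ therefore makes $(\mu,z)$ a $(\delta+\eps)$-pair and loses at most $\eps$ in the objective. This is essentially the bound of \cite{BBP17}. The linear program of \cite[Lemmas 3.3 and 3.4]{CCDT14} optimizes over all schemes whose equilibria come from a given list, in time polynomial in $L$ and the size of the list. The list of $q$-uniform profiles has size at most $\binom{m+q}{q}^n$.

\subsection{Real Algebraic Sets}

We use the following standard result; see Renegar~\cite{Ren92} or Basu, Pollack and Roy~\cite[Chapters 12 and 13]{BPR06}.

\begin{theorem}\label{thm:bpr}
Let $G$ be a polynomial in $p$ variables of degree at most $D$, where $D\ge2$, with integer coefficients of bit length at most $\tau$. There is a set of $D^{O(p)}$ real zeros of $G$ that meets every connected component of its real zero set. These points can be computed to $b$ bits of accuracy in time $\poly(\tau,b)\,D^{O(p)}$.
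\end{theorem}

Taking a sum of squares extends the theorem to systems of equations. We also use the fact that two points in the same component are joined, within it, by a continuous semi-algebraic path. Such a path is differentiable at all but finitely many points \cite{BPR06}.

\section{Signaling in Normal Form Games}

For a sufficiently large absolute constant $C$, let
\[
q=\Big\lceil\frac{C\ln(nm)}{\eps^2}\Big\rceil,\qquad \ell=\min\{M,\,nm+1,\,q\},\qquad d=\min\Big\{n,\,\log_2\frac{nm}{\eps}\Big\}\ge 2.
\]

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a Bayesian normal form game with any $n$, $m$ and $M$, an objective $\F$, and parameters $\eps\in(0,1]$ and $\delta\ge0$, and runs in time
\[
\poly(L)\cdot\min\left\{\binom{m+q}{q}^{O(n)},\ \binom{M}{\ell}\,d^{\,O(nm)}\right\}.
\]
With probability at least $1-2^{-L}$, it outputs a signaling scheme and a Bayesian $(\delta+\eps)$-equilibrium of value at least $\OPT^\delta-\eps$. The result applies to NE and to WSNE, and all implied constants are absolute.
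\end{theorem}

The first term is the deterministic bound of Section~\ref{sec:mesh}. For $n=O(1)$ it gives \cite[Theorem 3.1]{CCDT14}. The second term is new, and has the following consequence.

\begin{corollary}\label{cor:main}
Fix $m$ and let $N=nm^n$. The runtime is $\poly(L)\,N^{O(\log\log\log N)}$ in each of these cases:
\begin{enumerate}
\item[(a)] $M\le n(\log n)^{O(1)}$ and $\eps\ge2^{-(\log n)^{O(1)}}$;
\item[(b)] $\eps\ge n^{-a}$ and $M\le2^{n^b}$, for constants $a,b>0$ with $2a+b<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $d=(\log n)^{O(1)}$. In (a), $\binom M\ell\le(e+eM/(nm))^{nm+1}=(\log n)^{O(n)}$. In (b), $\binom M\ell\le M^q=2^{o(n)}$.
\end{proof}

We prove the second bound from four lemmas. The first reduces the degree. For a tensor $T$ and a profile $z$, the degree-$D$ Taylor polynomial of $T$ at $z$ is
\[
T^{z,D}(x)=\sum_{U\subseteq[n],\ |U|\le D}T\big((x-z)_U,\,z_{-U}\big).
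\]
It equals $T$ when $D\ge n$. Throughout this section, $\gamma=1/(2nm)$.

\begin{lemma}\label{lem:taylor}
Let $T:[m]^n\to[-1,1]$ and $x^*\in\Delta_m^n$. Independently for each $i$, let $z_i$ be the empirical distribution of nine independent samples from $x_i^*$. For every integer $D\ge0$,
\[
\Ex_z\Big[\sup_{\|x-x^*\|_\infty\le\gamma}\big|T(x)-T^{z,D}(x)\big|\Big]\le e\,2^{-D}.
\]
\end{lemma}

The second lemma finds a profile whose payoff vector nearly satisfies given linear constraints.

\begin{lemma}\label{lem:search}
Let $S\subseteq[M]$ with $|S|\le nm+1$, and let $\beta\in(0,1)$. Let $Q$ be a bounded rational polytope of points $u=(x,\mu,y,v)$, with $O(nm)$ variables and $O(nm)$ inequalities, on which $x\in\Delta_m^n$, $\mu\in\Delta_S$ and $y\in[-1,1]^R$. Here $v$ denotes auxiliary variables. A randomized algorithm outputs a list of vectors in $(\beta\mathbb{Z})^{nm}$, in time $\min\{n,\log_2(nm/\beta)\}^{O(nm)}$ times a polynomial in its input length, with the following property. If some point of $Q$ has $y=Y(\mu,x)$, then with probability at least $1/2$ there are a listed vector $\hat x$ and a point $(x,\mu,y,v)\in Q$ with
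\[
\|\hat x-x\|_\infty\le\beta\qquad\text{and}\qquad\|y-Y(\mu,x)\|_\infty\le\beta .
\]
\end{lemma}

For the last two lemmas, put
\[
\eta=\eps/14,\qquad K=1/\eta,\qquad \val(\mu,x)=\F(\mu,x)+K .
\]
Call a pair \emph{sparse} if it is a $(\delta+\eta)$-pair whose posterior is supported on at most $\ell$ states. A \emph{packing} is a finite family of pairs $(\mu_\sigma,x^\sigma)$ with weights $\alpha_\sigma\ge0$ such that $\sum_\sigma\alpha_\sigma\mu_\sigma\le\lambda$ coordinatewise. Its \emph{value} is $\sum_\sigma\alpha_\sigma\val(\mu_\sigma,x^\sigma)$. The bonus $K$ forces a good packing to use nearly all of the prior.

\begin{lemma}\label{lem:price}
Given $w\in\mathbb{Q}^M$, a randomized procedure either reports ``none'' or returns a $(\delta+2\eta)$-pair of bit length $\poly(L)$ with $\val(\mu,x)>w\cdot\mu$. If some sparse pair has $\val(\mu,x)\ge w\cdot\mu+\eta$, it reports ``none'' with probability at most $1/2$. Its runtime is $\binom M\ell d^{O(nm)}$ times a polynomial in $L$ and the bit length of $w$.
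\end{lemma}

\begin{lemma}\label{lem:sparse}
Some packing of sparse pairs has value at least $K+\OPT^\delta-2\eta$.
\end{lemma}

We first derive Theorem~\ref{thm:main} from these lemmas. We will call the procedure of Lemma~\ref{lem:price} on $\poly(L)$ vectors. By repeating each call $\poly(L)$ times we may assume, except with probability $2^{-L}$, that ``none'' is reported only when every sparse pair has $\val(\mu,x)<w\cdot\mu+\eta$.

Given $\tau\in[0,K+1]$, run the central-cut ellipsoid method \cite[Theorem 3.2.1]{GLS88} on the bounded set $P_\tau=\{w\ge0:\lambda\cdot w\le\tau\}$. If the current center lies outside $P_\tau$, cut with a violated inequality. Otherwise call the procedure, and if it returns $(\mu,x)$, cut with the inequality $w\cdot\mu\ge\val(\mu,x)$. After $\poly(L)$ steps on numbers of $\poly(L)$ bits, one of two things happens.

\begin{itemize}
\item The procedure reports ``none'' at some $w\in P_\tau$. Then every packing of sparse pairs has value at most $\sum_\sigma\alpha_\sigma(w\cdot\mu_\sigma+\eta)\le\tau+\eta$. Lemma~\ref{lem:sparse} gives $K+\OPT^\delta\le\tau+3\eta$.
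\item The points of $P_\tau$ that satisfy all returned inequalities have volume less than $\eta^M$. Then every $w\ge0$ satisfying those inequalities has $\lambda\cdot w>\tau-\eta$, since otherwise the whole cube $w+[0,\eta]^M$ would survive. By duality, the returned pairs support a packing of value at least $\tau-\eta$, which we find by linear programming.
\end{itemize}

Now bisect on $\tau$. We maintain a packing of value at least $\tau_--\eta$ and the bound $K+\OPT^\delta\le\tau_++3\eta$. Initially the packing is empty, $\tau_-=0$ and $\tau_+=K+1$. Once $\tau_+-\tau_-\le\eta$, we have a packing of $(\delta+2\eta)$-pairs of value at least $K+\OPT^\delta-5\eta\ge K-2$.

It remains to turn this packing into a scheme. Let $a=\sum_\sigma\alpha_\sigma\le1$. The value of the packing is at most $a(K+1)$, so $1-a\le3\eta$. Since $aK\le K$, we also have $\sum_\sigma\alpha_\sigma\F(\mu_\sigma,x^\sigma)\ge\OPT^\delta-5\eta$. The unused prior $\lambda'=\lambda-\sum_\sigma\alpha_\sigma\mu_\sigma$ is nonnegative and has mass $1-a$. Set
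\[
\alpha'_\sigma=\alpha_\sigma/a,\qquad\mu'_\sigma=a\mu_\sigma+\lambda' .
\]
This is a convex decomposition of $\lambda$, and $\|\mu'_\sigma-\mu_\sigma\|_1\le6\eta$. By \eqref{eq:lip}, each $(\mu'_\sigma,x^\sigma)$ is a $(\delta+14\eta)$-pair. The objective value is at least $\sum_\sigma\alpha_\sigma\F(\mu_\sigma,x^\sigma)-(1-a)\ge\OPT^\delta-8\eta$. As $14\eta=\eps$, Theorem~\ref{thm:main} follows.

\subsection{Proof of Lemma \ref{lem:taylor}}

We first show that for every complex $\omega$ with $|\omega|\le3$,
\begin{equation}\label{eq:l2}
\Ex_z\big|T(x^*+\omega(z-x^*))\big|^2\le1 .
\end{equation}
By multilinearity, $T(x^*+\omega(z-x^*))=\sum_U\omega^{|U|}X_U$, where $X_U=T((z-x^*)_U,x^*_{-U})$. The vectors $z_i-x_i^*$ are independent with mean zero, so $\Ex[X_UX_{U'}]=0$ for $U\ne U'$.

Define $X'_U$ in the same way, with a single pure profile $s\sim x^*$ in place of $z$. The same orthogonality gives $\sum_U\Ex[(X'_U)^2]=\Ex[T(s)^2]\le1$. The moment $\Ex[X_U^2]$ is linear in the covariance matrix of each $z_i$ with $i\in U$, and that matrix is one ninth of the covariance matrix of a single sample. Hence $\Ex[X_U^2]=9^{-|U|}\Ex[(X'_U)^2]$. The left side of \eqref{eq:l2} therefore equals $\sum_U(|\omega|^2/9)^{|U|}\Ex[(X'_U)^2]\le1$.

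For $\|x-x^*\|_\infty\le\gamma$, consider the univariate polynomial $p_x(t)=T(z+t(x-z))$. The sum of its coefficients is $T(x)$, and the sum of those of degree at most $D$ is $T^{z,D}(x)$. Write
\[
z+t(x-z)=z^t+t(x-x^*),\qquad\text{where } z^t=x^*+(1-t)(z-x^*).
\]
Expanding in the coordinates of $x-x^*$ gives, for $|t|=2$,
\[
|p_x(t)|\le B(t):=\sum_{U\subseteq[n]}\ \sum_{a\in[m]^U}(2\gamma)^{|U|}\,\big|T(a,z^t_{-U})\big| .
\]
The bound $B(t)$ does not depend on $x$. Each $T(a,\cdot)$ is a tensor on the remaining players with entries in $[-1,1]$, and $|1-t|\le3$. So \eqref{eq:l2} gives $\Ex|T(a,z^t_{-U})|\le1$, and $\Ex[B(t)]\le(1+2\gamma m)^n\le e$.

Let $\bar B$ be the average of $B(t)$ over the circle $|t|=2$. By Cauchy's formula, the coefficient of $t^j$ in $p_x$ has modulus at most $2^{-j}\bar B$. Summing over $j>D$ gives $|T(x)-T^{z,D}(x)|\le2^{-D}\bar B$ for all $x$ in the box at once. Finally, $\Ex[\bar B]\le e$. \qed

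\subsection{Proof of Lemma \ref{lem:search}}

Set
\[
J=16(nm)^2,\qquad h=\frac{\beta^2}{2nJ},\qquad\kappa=\frac{h\gamma}{4},\qquad D=\min\Big\{n,\Big\lceil\log_2\frac{30R^2|S|}{\kappa}\Big\rceil\Big\}.
\]
On $\Delta_S$, the map $Y$ is built from $R|S|$ tensors. Let $Y^z$ be the result of replacing each such tensor $T$ by $T^{z,D}$. For $c\in\RR^{nm}$ define
\[
H_c(u)=\|y-Y(\mu,x)\|_2^2+c\cdot x,\qquad H_c^z(u)=\|y-Y^z(\mu,x)\|_2^2+c\cdot x .
\]

\paragraph{The algorithm.}
Draw the coordinates of $c$ independently and uniformly from $\{0,h,\dots,(J-1)h\}$. Write $Q=\{u:Bu\le b\}$, and let $B_j$ be row $j$ of $B$. For each $9$-uniform profile $z$, let $Z_z$ be the set of real $(u,\xi,\nu)$ satisfying
\begin{equation}\label{eq:kkt}
\nabla H_c^z(u)=B^{\top}\nu,\qquad B_ju+\xi_j^2=b_j\ \text{ and }\ \nu_j\xi_j=0\quad\text{for all }j .
\end{equation}
Use Theorem~\ref{thm:bpr} to find a point in every connected component of $Z_z$. Approximate its $x$-coordinates to within $\beta/2$, round them to the nearest multiples of $\beta$, and list the result.

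There are at most $m^{9n}\le2^{9nm}$ centers $z$. Each system has $O(nm)$ variables and degree $O(D)$, and $D=O(\min\{n,\log(nm/\beta)\})$. This gives the claimed runtime.

For correctness, assume that some point of $Q$ has $y=Y(\mu,x)$, and let $V(c)=\min_QH_c$. For every $c$ the algorithm can draw, $0\le c\cdot x\le\beta^2/2$ on $Q$, so $V(c)\le\beta^2/2$. Call $u\in Q$ a \emph{near-minimizer} if $H_c(u)\le V(c)+\kappa$. Since $\kappa\le\beta^2/2$, a near-minimizer has $\|y-Y(\mu,x)\|_2\le\beta$. It is therefore enough to show that, with probability at least $1/2$, some component of some $Z_z$ consists entirely of near-minimizers.

\begin{claim}\label{cl:iso}
With probability at least $1/2$, any two near-minimizers satisfy $\|x-x'\|_\infty<\gamma$.
\end{claim}
\begin{proof}
The function $V$ is concave on $\RR^{nm}$. For each coordinate $j$, let
\[
V_j^+=\frac{V(c+he_j)-V(c)}{h},\qquad V_j^-=\frac{V(c)-V(c-he_j)}{h}.
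\]
Because $0\le x_j\le1$ on $Q$, we have $0\le V_j^+\le V_j^-\le1$. A near-minimizer gives $V(c\pm he_j)\le V(c)+\kappa\pm hx_j$, and so
\[
V_j^+-\kappa/h\le x_j\le V_j^-+\kappa/h .
\]
Fix the other coordinates of $c$. The sum of $V_j^--V_j^+$ over the $J$ values of $c_j$ telescopes to at most $1$. Thus $\Ex\sum_j(V_j^--V_j^+)\le nm/J=\gamma/8$. By Markov's inequality, with probability at least $1/2$ every difference is at most $\gamma/4$. Each $x_j$ is then confined to an interval of length at most $\gamma/4+2\kappa/h<\gamma$.
\end{proof}

\paragraph{A local minimum survives truncation.}
Fix $c$ as in the claim. Let $u^*$ minimize $H_c$ on $Q$, and let $Q^*=\{u\in Q:\|x-x^*\|_\infty\le\gamma\}$. Sum Lemma~\ref{lem:taylor} over the $R|S|$ tensors. This yields a $9$-uniform $z$ with $\|Y-Y^z\|_\infty\le\zeta$ on $Q^*$, where $\zeta=eR|S|2^{-D}$ if $D<n$, and $\zeta=0$ if $D=n$. By the choice of $D$,
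\[
|H_c-H_c^z|\le R\zeta(4+\zeta)\le5R\zeta\le\kappa/2\qquad\text{on }Q^*.
\]
If $u$ is any minimizer of $H_c^z$ on $Q^*$, then
\[
H_c(u)\le H_c^z(u)+\kappa/2\le H_c^z(u^*)+\kappa/2\le V(c)+\kappa .
\]
Together with Claim~\ref{cl:iso}, this shows:
\begin{equation}\label{eq:inside}
\text{every minimizer of $H_c^z$ on $Q^*$ is a near-minimizer and has }\|x-x^*\|_\infty<\gamma .
\end{equation}
Let $u^\circ$ be one such minimizer. By the strict inequality, $u^\circ$ is a local minimum of $H_c^z$ on $Q$. The constraints of $Q$ are linear, so the Karush--Kuhn--Tucker conditions hold at $u^\circ$. Hence $u^\circ$ extends to a solution of \eqref{eq:kkt}. Let $Z^\circ$ be the component of $Z_z$ that contains this solution.

\paragraph{The whole component is good.}
Every point of $Z_z$ has $u\in Q$. Along a semi-algebraic path in $Z_z$, wherever it is differentiable,
\[
\frac{d}{dt}H_c^z(u)=\nu\cdot B\dot u=-2\sum_j\nu_j\xi_j\dot\xi_j=0 .
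\]
So $H_c^z$ is constant on $Z^\circ$, and every point of $Z^\circ$ with $u\in Q^*$ minimizes $H_c^z$ on $Q^*$. By \eqref{eq:inside}, the continuous function $\|x-x^*\|_\infty$ never equals $\gamma$ on $Z^\circ$. It is below $\gamma$ at $u^\circ$, and hence on all of the connected set $Z^\circ$. Applying \eqref{eq:inside} again, every point of $Z^\circ$ gives a near-minimizer. \qed

\subsection{Proof of Lemma \ref{lem:price}}

Enumerate the sets $S\subseteq[M]$ of size $\ell$. For WSNE, also enumerate the at most $2^{nm}$ tuples of nonempty supports $I_1,\dots,I_n\subseteq[m]$. For NE, take $I_i=[m]$. For each choice, define $Q$ by
\[
x\in\Delta_m^n,\quad x_i(a)=0\ \ (a\notin I_i),\quad\mu\in\Delta_S,\quad y\in[-1,1]^R,\quad v\in[-1,1]^n,\quad y_0+K\ge w\cdot\mu+\eta,
\]
together with the following constraints for each player $i$:
\begin{align*}
\text{NE:}\quad&y_{ia}\le y_i+\delta+\eta\quad(a\in[m]);\\
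\text{WSNE:}\quad&y_{ia}\le v_i\quad(a\in[m]),\qquad y_{ia}\ge v_i-\delta-\eta\quad(a\in I_i).
\end{align*}
Apply Lemma~\ref{lem:search} with $\beta=\eta/(8nm)$. For each listed $\hat x$, use a linear program to find a profile $\tilde x$ with supports inside the sets $I_i$ and $\|\tilde x-\hat x\|_\infty\le\beta$. Discard $\hat x$ if there is none.

Next maximize $\val(\mu,\tilde x)-w\cdot\mu$ over the $\mu\in\Delta_M$ for which $(\mu,\tilde x)$ is a $(\delta+2\eta)$-pair. This is again a linear program. If its value is positive, return $\tilde x$ with an optimal vertex $\mu$. The profile $\tilde x$ has bit length $\poly(L)$, and so does $\mu$, because $w$ appears only in the objective. If no candidate succeeds, report ``none''. The runtime is as claimed because $\log(nm/\beta)=O(\log(nm/\eps))$.

Suppose some sparse pair has $\val(\mu,x)\ge w\cdot\mu+\eta$. For the right $S$ and $I_i$, it gives a point of $Q$ with $y=Y(\mu,x)$ and $v_i=\max_ay_{ia}$. With probability at least $1/2$, Lemma~\ref{lem:search} then provides $\hat x$ and a point $(x',\mu',y',v')\in Q$. The profile $x'$ shows that $\hat x$ is not discarded, and $\|\tilde x-x'\|_1\le2nm\beta=\eta/4$. By \eqref{eq:lip}, $\|y'-Y(\mu',\tilde x)\|_\infty\le\eta/2$. The constraints of $Q$ now imply that $(\mu',\tilde x)$ is a $(\delta+2\eta)$-pair with $\val(\mu',\tilde x)\ge w\cdot\mu'+\eta/2$. So the last linear program has positive value. \qed

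\subsection{Proof of Lemma \ref{lem:sparse}}

An optimal scheme is a packing of $\delta$-pairs of value $K+\OPT^\delta$. If $\ell=M$ we are done. Otherwise, for each of its pairs $(\mu,x)$, we write $\mu$ as an average of posteriors $\mu'$ with small support and keep $x$ unchanged. This preserves the value, which is linear in the posterior.

Suppose $\ell=nm+1$. Consider the polytope of all $\mu'\in\Delta_M$ with $Y_{ia}(\mu',x)=Y_{ia}(\mu,x)$ for all $i$ and $a$. It contains $\mu$, and each of its points forms a $\delta$-pair with $x$. It is defined by nonnegativity and $nm+1$ equations, so its vertices have support at most $nm+1$. Write $\mu$ as an average of vertices.

In the remaining case $\ell=q\le nm$, and so $\eps^{-2}\le nm$. Let $\mu'$ be the empirical distribution of $q$ independent samples from $\mu$, so that $\Ex[\mu']=\mu$. By Hoeffding's inequality, $(\mu',x)$ fails to be a $(\delta+\eta)$-pair with probability at most
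\[
2Re^{-q\eta^2/8}\le2R\,(nm)^{-C/1568}\le\frac1{196\,nm}\le\eta^2
\]
for large enough $C$. Deleting the failed pairs leaves a packing, and costs at most $\eta^2(K+1)\le2\eta$. \qed

\subsection{Remarks}

\paragraph{Games of complete information.}
When $M=1$, every posterior equals the prior. Keeping the best signal gives a $(\delta+\eps)$-equilibrium whose objective is at most $\eps$ below that of the best $\delta$-equilibrium, in time $\poly(L)\,d^{O(nm)}$. Taking $\delta=0$ gives the bound for Nash equilibria stated in the abstract.

\paragraph{The number of signals.}
The packing linear program has $M$ constraints, so a basic optimal solution uses at most $M$ pairs. The final conversion adds no signals, and thus $M$ signals suffice.

\section{Limits of Meshing Schemes}

Call $\N\subseteq\Delta_m^n$ an \emph{$\eps$-dictionary} if, for every game with one state and every objective, it contains an $\eps$-NE of value at least $\OPT^0-\eps$. Any game-independent list of profiles that supports the guarantee of Theorem~\ref{thm:main}, for NE or for WSNE, is an $\eps$-dictionary.

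\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $n\ge3$, $m\ge2$ and $0<\eps\le1/2$, every $\eps$-dictionary satisfies
\[
|\N|\ge\Big(\frac cm\max\Big\{\frac1\eps,\ (\log_2n)^{1/4}\Big\}\Big)^{\lfloor n/3\rfloor(m-1)} .
\]
\end{theorem}

For fixed $m$ and large $n$ this is $((\log n)/\eps)^{\Omega(nm)}$. It matches the mesh of Section~\ref{sec:mesh} up to the constant in the exponent.

Let $n_0=\lfloor n/3\rfloor$ and $p=n_0(m-1)$, and let $\N_0$ be the projection of $\N$ onto the first $n_0$ players. A \emph{test} is a tensor $T:[m]^{n_0}\to[-1,1]$. The proof uses the remaining players to enforce tests.

\begin{lemma}\label{lem:tests}
Take at most $2p$ tests and a threshold $\tau\in[-1,1]$. If some profile $x^*$ has $T(x^*)\le\tau$ for all the tests, then some $x\in\N_0$ has $T(x)\le\tau+4\eps/3$ for all of them.
\end{lemma}
\begin{proof}
The first $n_0$ players have payoff zero. Each of the others, of whom there are at least $2n_0$, is a checker. A checker's action $1$ pays $\tau$, and each of her other actions pays the value of a test. There are enough actions to use every test. The objective is $1$ if all checkers play action $1$, and $-1$ otherwise.

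The profile $x^*$, with all checkers playing action $1$, is an exact equilibrium of value $1$. So $\N$ contains an $\eps$-NE in which each checker plays action $1$ with probability at least $1-\eps/2\ge3/4$. A checker who holds the test $T$ then has regret at least $\frac34(T(x)-\tau)$, and this is at most $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Describe a profile of the first $n_0$ players by its coordinates $x_i(a)$ with $a<m$. These profiles form a region of $\RR^p$ of volume $((m-1)!)^{-n_0}\ge m^{-p}$. We show that every point $x^*$ of the region is close to $\N_0$, in two different senses. For a pure profile $s$, write $Z_{ia}=\one[s_i=a]-x_i^*(a)$.

First apply Lemma~\ref{lem:tests} to the $2p$ tests $\pm Z_{ia}$, with $\tau=0$. It shows that cubes of side $3\eps$ centered on $\N_0$ cover the region. Hence $|\N|\ge(3m\eps)^{-p}$. If $n_0<5$ then $(\log_2n)^{1/4}<1/\eps$, and we are done.

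Otherwise let $r=\lfloor\log_5n_0\rfloor$ and $h=\lfloor n_0/r\rfloor$. Form disjoint groups $G_1,\dots,G_r$ of $h$ players each, leaving fewer than $r$ players out. Fix $a<m$ and put
\[
W_j=\frac1{\sqrt h}\sum_{i\in G_j}Z_{ia},\qquad U=\frac1r\sum_{j=1}^r\Big(W_j^2-\frac1h\sum_{i\in G_j}Z_{ia}^2\Big).
\]
Under a profile $x$, let $w=\Ex[W]\in\RR^r$ and $e_i=x_i(a)-x_i^*(a)$. Independence gives $\Var[v\cdot W]\le1$ for unit vectors $v$, and
\begin{equation}\label{eq:U}
\Ex[U]=\frac{\|w\|_2^2}{r}-\frac1{rh}\sum_j\sum_{i\in G_j}e_i^2 .
\end{equation}
If $\|w\|_2\le10$, then $\Ex[W_j^4]\le8(10^4+3)$. The $r$ terms of $U$ are independent and have squares at most $W_j^4+1$. In that case, therefore, $\Var[U]\le C_0^2/r$ with $C_0=300$.

Take a $\frac12$-net of the unit sphere in $\RR^r$ with at most $5^r$ points. For each $a<m$, consider the events $\{v\cdot W>3\}$ for $v$ in the net, and the event $\{U<-3C_0/\sqrt r\}$. There are at most $(m-1)(5^r+1)\le2p$ events. Under $x^*$ we have $w=0$ and $\Ex[U]=0$, so each has probability at most $1/9$ by Chebyshev's inequality. Apply Lemma~\ref{lem:tests} with $\tau=-2/3$ to the tests that equal $1$ on an event and $-1$ off it. We obtain $x\in\N_0$ under which every event has probability at most $1/2$.

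For this $x$, Chebyshev's inequality gives $v\cdot w\le5$ for all $v$ in the net, and hence $\|w\|_2\le10$. The variance bound for $U$ now applies, and Chebyshev's inequality gives $\Ex[U]\ge-5C_0/\sqrt r$. By \eqref{eq:U}, and counting the players left out,
\[
\sum_{i\le n_0}e_i^2\le n_0\Big(\frac{100}r+\frac{5C_0}{\sqrt r}\Big)+r=O(n_0/\sqrt r).
\]
Summing over $a$ gives $\|x-x^*\|_2=O(r^{-1/4}\sqrt p)$. A ball of this radius in $\RR^p$ has volume $(O(r^{-1/4}))^p$. Such balls centered on $\N_0$ cover the region, so $|\N|\ge(\Omega(r^{1/4})/m)^p$. \qed

\section{Signaling in Bayesian Single Item Auctions}\label{sec:auction}

An item has a configuration $\theta\in[M]$ drawn from $\lambda$. Independently, the valuation matrix is $\V^t\in[0,1]^{n\times M}$ with probability $\rho_t$, for $t\in[r]$. The auctioneer sees $\theta$ and announces one of $k$ signals. The bidder with the highest posterior expected value wins. Let $\OPT$ be the largest expected welfare of a $k$-signal scheme. We assume $n,k\ge2$.

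\begin{theorem}\label{thm:auction}
For $\eps\in(0,1]$, a deterministic algorithm computes a $k$-signal scheme of welfare at least $(1-1/e)(\OPT-\eps)$ in time $\poly(L)\cdot n^{O(\log k/\eps^2)}=\poly(L)\cdot k^{O(\log n/\eps^2)}$.
\end{theorem}

\subsection{Background: Winner Tuples and Expander Walks}

A \emph{winner tuple} $w\in[n]^r$ names a winner for each valuation matrix. For a set $W$ of tuples, define
\[
g_w(\theta)=\sum_t\rho_t\V^t(w(t),\theta),\qquad g_W(\theta)=\max_{w\in W}g_w(\theta),\qquad\wel(W)=\sum_\theta\lambda_\theta\,g_W(\theta),
\]
with $g_\emptyset=0$. Dughmi, Immorlica and Roth~\cite{DIR14} show that $\OPT=\max_{|W|\le k}\wel(W)$. They also show that a set $W$ yields, in polynomial time, a $|W|$-signal scheme of welfare at least $\wel(W)$; see \cite[Lemma 4.2]{CCDT14}.

We use the Chernoff bound for expander walks \cite{Gil98,Hea08}. For every $N_0$ one can construct, in time $\poly(N_0)$, a regular graph of constant degree with between $N_0$ and $O(N_0)$ vertices that has the following property. For every $[0,1]$-valued function on the vertices, its average along a random walk of $b$ vertices from a uniform start differs from its mean by $t$ or more with probability at most $2e^{-c_0t^2b}$. Here $c_0>0$ is an absolute constant.

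\subsection{Proof of Theorem \ref{thm:auction}}

Let $a=\eps/5$, and take such a graph with at least $2r/a$ vertices. Label the vertices by elements of $[r]$, so that the label distribution is within $a/2$ of $\rho$ in $\ell_1$. Replacing $\rho$ by this distribution changes each $\wel(W)$ by at most $a/2$. We work with the new distribution, and write $\OPT'$ for its optimum.

Let $b=\lceil\ln(4k)/(c_0a^2)\rceil$. For every real $j\ge1$, a walk of $b$ vertices then errs by $ja$ or more with probability at most $2(4k)^{-j^2}\le(2k)^{-j}$.

Start with $W=\emptyset$ and repeat the following $k$ times. For every walk, with labels $t_1,\dots,t_b$, and every sequence of bidders $i_1,\dots,i_b$, form the set
\[
S=\Big\{\theta:\ \frac1b\sum_{l=1}^b\V^{t_l}(i_l,\theta)\ge g_W(\theta)+a\Big\}.
\]
Let $w_S$ be the tuple in which $w_S(t)$ maximizes $\sum_{\theta\in S}\lambda_\theta\V^t(i,\theta)$ over bidders $i$. Add to $W$ the candidate $w_S$ that increases $\wel(W)$ the most. Each round has $O(r/a)\cdot(O(n))^b$ candidates, which gives the claimed runtime.

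\begin{claim}
Each round increases $\wel(W)$ by at least $(\OPT'-3a-\wel(W))/k$.
\end{claim}
\begin{proof}
Fix any tuple $w$, and let $\Delta_\theta=g_w(\theta)-g_W(\theta)$. By the choice of $w_S$, adding it gains at least
\[
\sum_{\theta\in S}\lambda_\theta\big(g_{w_S}(\theta)-g_W(\theta)\big)\ge\sum_{\theta\in S}\lambda_\theta\Delta_\theta .
\]
Choose the walk at random and take $i_l=w(t_l)$. The average in the definition of $S$ is then the walk's estimate of $g_w(\theta)$. We claim that
\begin{equation}\label{eq:gain}
\Delta_\theta\Pr[\theta\in S]\ge\max\{\Delta_\theta-2a,\,0\}-a/k .
\end{equation}
This is immediate for $0\le\Delta_\theta<2a$. If $\Delta_\theta=-ja$ with $j>0$, then $\theta\in S$ requires an error of at least $(j+1)a$, so the left side is at least $-ja(2k)^{-j-1}\ge-a/k$. If $\Delta_\theta=ja$ with $j\ge2$, then $\theta\notin S$ requires an error of at least $(j-1)a$, so the left side is at least $\Delta_\theta-ja(2k)^{1-j}\ge\Delta_\theta-a/k$.

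The best candidate therefore gains at least $\sum_\theta\lambda_\theta\max\{\Delta_\theta-2a,0\}-a/k$, for every tuple $w$. Summed over the $k$ tuples of an optimal solution, these bounds total at least $\OPT'-\wel(W)-3a$.
\end{proof}

As in the usual greedy analysis~\cite{NWF78}, after $k$ rounds $\wel(W)\ge(1-1/e)(\OPT'-3a)$. Under the original distribution the welfare is at least
\[
(1-1/e)(\OPT-\tfrac72a)-\tfrac a2\ge(1-1/e)(\OPT-\eps).
\]
This proves Theorem~\ref{thm:auction}. \qed

\end{document}
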